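# Growth of automorphisms of relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be an automorphism of a finitely generated relatively hyperbolic group G, preserving the peripheral structure. We show that the growth of every element and conjugacy class under iteration of φ is obtained from growth in the peripheral subgroups by sums and boundedly many convolutions with geometric sequences. Nothing is assumed about the peripheral subgroups, torsion, or the number of ends.

If the peripheral subgroups are virtually nilpotent, every growth rate is of the form $n^d\lambda^n$. The exponent $d$, the degree of the algebraic integer $\lambda$, and the number of growth rates are then bounded in terms of G alone.

## 1. Introduction

Let $\varphi$ be an automorphism of a finitely generated group $G$. Write $|g|$ for word length and $\|g\|$ for the least length of a conjugate of $g$. We study the sequences $|\varphi^n(g)|$ and $\|\varphi^n(g)\|$. Here $u\preccurlyeq v$ means $u\le Cv+C$ for some constant $C$, and $u\asymp v$ (*equivalence*) means $u\preccurlyeq v\preccurlyeq u$.

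In free abelian groups, surface groups and free groups [Le], these sequences are equivalent to some $n^d\lambda^n$. This fails in general [Co]. Dahmani and Krishna [DK] proved a polynomial/exponential dichotomy for toral relatively hyperbolic groups, that is, torsion-free groups hyperbolic relative to free abelian subgroups. Fioravanti [F1, F2] studied growth in virtually special groups and in groups with an invariant decomposition.

The closest earlier result is due to Coulon, Hilion, Horbez and Levitt [CHHL, Theorem 1.2]. For toral relatively hyperbolic $G$, they prove that every growth rate is some $n^d\lambda^n$, and that a given $\varphi$ has finitely many. When $G$ is one-ended they also obtain bounds independent of $\varphi$, and they expect these bounds to hold with infinitely many ends. We prove this, in a larger class of groups.

**Theorem 1.1.** *Let $G$ be hyperbolic relative to finitely many finitely generated virtually nilpotent subgroups. For all $\varphi\in\mathrm{Aut}(G)$ and $g\in G$, each of $\|\varphi^n(g)\|$ and $|\varphi^n(g)|$ is equivalent to some $n^d\lambda^n$, with $d\in\mathbb Q$ and $\lambda\ge1$ an algebraic integer. Moreover:*

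1. *There is $N$, depending only on $G$, which bounds $|d|$, the denominator of $d$, the degree of $\lambda$, and the number of pairs $(d,\lambda)$ occurring for a given $\varphi$.*
2. *If the peripheral subgroups are virtually abelian, in particular if $G$ is hyperbolic, then $d\in\mathbb N$.*
3. *If $G$ is one-ended, $\lambda$ is an algebraic unit. If $G$ is also hyperbolic, $\|\varphi^n(g)\|$ is bounded, linear, or equivalent to $\lambda^n$ with $\lambda$ a root of a pseudo-Anosov dilatation.*

For torsion-free hyperbolic groups, bounds on $d$ and on the number of pairs are derived in [CHHL, §8] using work of Fioravanti. The same section treats growth in virtually torsion-free hyperbolic groups. By [KW], the non-residually finite hyperbolic group announced in [OA] would give hyperbolic groups which are not virtually torsion-free. Theorem 1.1 covers those too.

Theorem 1.1 comes from a statement about arbitrary peripheral subgroups. As shown in [CHHL], one must follow more than elements and conjugacy classes. Let $E=G\rtimes_\varphi\langle t\rangle$, let $\pi:E\to\mathbb Z$ be the projection, and let $E^+=\{\pi>0\}$.

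**Definition 1.2** (after [CHHL]). The *class sequence* of $g$ is $\|\varphi^n(g)\|$. For $\alpha,\beta\in E^+$ with $\pi(\alpha)=\pi(\beta)=k$, the *palangre sequence* is
$$D_{\alpha,\beta}(n)=|\alpha^m\beta^{-m}|,\qquad m=\lfloor n/k\rfloor .$$
The automorphism $\varphi$ has *total PolExp growth* if each of these sequences is equivalent to some $n^d\lambda^n$ with $d\in\mathbb N$.

Growth of elements is included, since $|\varphi^n(g)|\asymp D_{t,gtg^{-1}}(n)$.

Suppose that $G$ is hyperbolic relative to a finite family $\mathcal P$ of infinite subgroups, and that $\varphi$ permutes their conjugacy classes. For $P\in\mathcal P$, the normalizer $N_E(P)$ is the mapping torus of an automorphism of $P$, called a *component* of $\varphi$. A *peripheral sequence* is a bounded sequence, or a sequence $D_{\alpha,\beta}$ where $\alpha$ and $\beta$ normalize the same $P\in\mathcal P$. It can be computed inside $P$. Finally, set
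$$S_\lambda u(n)=\sum_{k=0}^n\lambda^{n-k}\,(1+u(k)),\qquad S=S_1 .$$

**Theorem 1.3.** *Let $G$ be finitely generated and hyperbolic relative to $\mathcal P$. There is $N=N(G,\mathcal P)$ such that, for every $\varphi$ permuting the conjugacy classes of $\mathcal P$, there are sequences $F_1,\dots,F_r$, with $r\le N$, satisfying the following.*

1. *$F_i=S_{\lambda_i}u_i$, where $\lambda_i>1$ is an algebraic integer of degree at most $N$, and $u_i$ is a finite sum of peripheral sequences and of sequences $F_j$ with $j<i$.*
2. *Every palangre sequence, and the class sequence of every non-parabolic element, is equivalent to a finite sum of sequences $F_i$ and $S^ju$, with $u$ peripheral and $0\le j\le N$.*

*The class sequence of an element of $P\in\mathcal P$ is the same, up to equivalence, in $P$ and in $G$.*

**Corollary 1.4.** *The automorphism $\varphi$ has total PolExp growth if and only if its components do. If the components have finitely many growth rates, so does $\varphi$.*

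**Example 1.5.** Both operations in Theorem 1.3 are needed. Extend $\psi\in\mathrm{Aut}(P)$ to $P*\langle a,b\rangle$ by $a\mapsto ax$, $b\mapsto yb$, with $x,y\in P$. As in [CHHL], $ab$ grows like a palangre sequence $u$ of $\psi$. A further free generator with $c\mapsto cab$ grows like $Su$. Two further generators with $c\mapsto cabc'$, $c'\mapsto c$ grow like $S_\lambda u$, where $\lambda$ is the golden ratio.

If $\psi$ is the identity, the class of $a$ grows like $|x^n|$. This is $\sqrt n$ for a nontrivial central element of the Heisenberg group, and it can be $\log n$ in a lattice of Sol. So rational exponents are needed in Theorem 1.1, and "nilpotent" cannot be replaced by "polycyclic". Negative exponents also occur (Example 8.2).

We make no attempt to optimize $N$.

The proof has a one-ended and an infinitely-ended step. The first follows the plan of [CHHL], from which we take palangres, the refined JSJ tree, and the use of bounded projections. We replace their model space by estimates in the Cayley graph. This is what allows torsion and distorted edge groups.

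The second step is different. The argument of [CHHL] uses completely split train tracks, for which no bound on the number of strata is available. We use one irreducible train track at a time [BH], together with its limit $\mathbb R$-tree [GJLL]. An element of $E^+$ acts on this tree as a homothety. If $\alpha$ and $\beta$ have distinct fixed points, we can cut the path representing $\alpha^n\beta^{-n}$ into pieces of known length. If they have the same fixed point, its stabilizer acts on an invariant simplicial tree built from Nielsen paths. Accessibility bounds the number of steps.

Section 2 contains preliminaries, and Section 3 a combination theorem used in both steps. Parts I and II prove Theorem 1.3. Part III deduces Theorem 1.1.

## 2. Preliminaries on growth

### 2.1 Growth sequences

Call $u$ *steady* if $u(n+1)\asymp u(n)$. Class sequences are steady. So are palangre sequences, because $w\mapsto\alpha w\beta^{-1}$ is a quasi-isometry of $G$. Hence $D_{\alpha^k,\beta^k}\asymp D_{\alpha,\beta}$. It follows that the set of palangre sequences, up to equivalence, does not change when $E$ is replaced by a finite-index subgroup or by its quotient by a finite normal subgroup.

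*Passing to a power* means replacing $(E,\pi)$ by $(\pi^{-1}(k\mathbb Z),\pi/k)$. This replaces $u(n)$ by $u(kn)$ and $S_\lambda$ by $S_{\lambda^k}$, and loses no information on steady sequences. After taking powers, we may thus assume that finitely many given elements of $E^+$ all have $\pi=1$.

If $H\le G$ is finitely generated and self-normalizing, with $\varphi$-periodic conjugacy class, then $N_E(H)$ is a mapping torus of $H$. The *sequences of $H$* are defined using $N_E(H)$ and the restriction of $\pi$.

For a set $\mathcal L$ of sequences, let $\mathcal L^+=\mathcal L\cup S\mathcal L$. Let $\Sigma\mathcal L$ be the set of sequences equivalent to a finite sum of members of $\mathcal L$. Summing geometric series gives
$$SS_\lambda u\asymp S_\lambda Su\asymp S_\lambda u\qquad(\lambda>1).\tag{2.1}$$
For real $d\ge0$ and $\lambda,\mu\ge1$, we also have
$$S_\mu(n^d\lambda^n)\asymp\begin{cases}\mu^n&\text{if }\mu>\lambda,\\ n^{d+1}\lambda^n&\text{if }\mu=\lambda,\\ n^d\lambda^n&\text{if }\mu<\lambda.\end{cases}\tag{2.2}$$

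### 2.2 Relatively hyperbolic groups

We use the following facts from [O1, O2]. Peripheral subgroups are finitely generated, undistorted and self-normalizing. A subgroup is *elementary* if it is parabolic or virtually cyclic. An infinite elementary subgroup lies in a unique maximal one. A non-parabolic infinite maximal elementary subgroup may be added to $\mathcal P$, and virtually cyclic members may be removed from $\mathcal P$.

For $Y\subset G$, let $\Pi_Y(x)$ be the set of points of $Y$ closest to $x$ in the word metric $d$. By [Si] (see also [CHHL, §5.1]), there is $C$ such that the left cosets of peripheral subgroups satisfy:

- **(P1)** $d(x,y)\ge d(x,z)+d(z,y)-C$ for $x\in G$, $z\in\Pi_Y(x)$ and $y\in Y$.
- **(P2)** $\operatorname{diam}\Pi_Y(Y')\le C$ for distinct members $Y,Y'$ of the family.

Property (P1) implies that $\Pi_Y$ increases distances by at most $C$. It also implies that changing $Y$ by a bounded Hausdorff distance moves projections by a bounded amount, so (P1) and (P2) survive such changes. Applying (P1) twice gives, for $y\in Y$, $y'\in Y'$, $z\in\Pi_Y(Y')$ and $z'\in\Pi_{Y'}(Y)$,
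$$d(y,y')\ge d(y,z)+d(z,z')+d(z',y')-6C.\tag{2.3}$$

If $g\in P$ and $z\in\Pi_P(x)$, then $d(z,gz)\le d(x,gx)+C$. So conjugacy lengths in $P$ and in $G$ are equivalent. This proves the last assertion of Theorem 1.3.

**Lemma 2.1.** *If $A\subset G$ has unbounded projection to a peripheral subgroup $P$, then $A$ accumulates at the fixed point of $P$ in the Bowditch boundary.*

*Proof.* Take $g_n\in A$ and $z_n\in\Pi_P(g_n)$ with $|z_n|\to\infty$. By (P1), a geodesic from $g_n$ to $z_n$ stays at distance at least $|z_n|-C$ from $1$. So the Floyd distance from $g_n$ to $z_n$ tends to $0$. The Floyd completion maps continuously to the Bowditch compactification [Ge], in which $z_n$ converges to the fixed point of $P$. ∎

## 3. A combination theorem for invariant trees

In this section $G$ is any finitely generated group. Let $E$ act on a simplicial tree $T$ with $T/G$ finite, preserving a bipartition $V_0\sqcup V_1$ of the vertices. We write edges as $e=vp$, with $v\in V_0$ and $p\in V_1$. Stabilizers are denoted by subscripts.

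Choose a finite subtree $K$ such that $GK=T$ and $K\cap sK\neq\emptyset$ for each generator $s$. For $p\in V_1$, set
$$Y_p=\{g\in G: p\in gK\},\qquad \Pi_p=\Pi_{Y_p}.$$
The set $Y_p$ is a finite union of $G_p$-orbits.

**Definition 3.1.** The tree $T$ is *adapted* if the family $(Y_p)$ satisfies (P1) and (P2) and if, after passing to a power, the following holds.

- **(P3)** Each edge $e=vp$ is fixed by some $\gamma_e$ with $\pi(\gamma_e)=1$, such that $\{\gamma_e^{n\pi(\alpha)}\alpha^{-n}:n\ge0\}$ has bounded projection to $Y_p$ in both of these cases:
  - $\alpha\in E_v^+$ and no power of $\alpha$ fixes $e$;
  - $\alpha=\gamma_{e'}$ for another edge $e'$ at $v$.

These conditions are unaffected by enlarging $K$ or passing to a further power. If $G$ acts on an $E$-tree cocompactly with finite edge stabilizers, then the barycentric subdivision is adapted. Indeed, taking $V_1$ to be the set of midpoints, the sets $Y_p$ have uniformly bounded diameter.

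Call $D_{\alpha,\beta}$ *local* if $\alpha$ and $\beta$ fix a common vertex.

**Theorem 3.2.** *Let $T$ be adapted, and let $\mathcal L$ be the set of local sequences. Every palangre sequence lies in $\Sigma\mathcal L^+$. The class sequence of every element that is hyperbolic in $T$ lies in $\Sigma\mathcal L$.*

Let $a,b\in G$, and let $J$ be a segment from a vertex of $aK$ to a vertex of $bK$, with edges $e_1,\dots,e_m$, where $m\ge1$. A *gate* of $e_i=vp$ is a point $z_i$ chosen as follows:

- in $\Pi_p(Y_{p'})$, if $v$ is interior to $J$ and $p'$ is its other neighbour in $J$;
- in $\Pi_p(a)$ or $\Pi_p(b)$, if $v$ is respectively the first or last vertex of $J$.

Set $z_0=a$ and $z_{m+1}=b$.

**Lemma 3.3.** *There is $C'$, independent of $a$, $b$ and $J$, such that*
$$m\le C'(d(a,b)+1)\quad\text{and}\quad d(a,b)\le\sum_{i=0}^m d(z_i,z_{i+1})\le d(a,b)+C'm .$$

*Proof.* The union of the trees $gK$, for $g$ on a geodesic from $a$ to $b$, is connected. It therefore contains $J$, which gives the first inequality. The same argument, applied to terminal subpaths, shows that the geodesic meets the sets $Y_p$, for $p\in J\cap V_1$, in order. Pick points $y_p$ accordingly, taking $a$ or $b$ when $p$ is an endpoint of $J$. Apply (2.3) between consecutive points $y_p$, and (P1) at an endpoint lying in $V_0$. The triangle inequality within each $Y_p$ then gives the upper bound. The lower bound is clear. ∎

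*Proof of Theorem 3.2.* We first locate gates. Fix distinct edges $e=vp$ and $e'=vp'$, and let $\delta\in E$ have $\pi(\delta)=k\ge0$. Since $\delta\gamma_e^{-k}$ lies in $G$,
$$\Pi_{\delta p}(Y_{\delta p'})=\delta\gamma_e^{-k}\,\Pi_p(\gamma_e^k\gamma_{e'}^{-k}Y_{p'}).$$
The set $\gamma_e^k\gamma_{e'}^{-k}Y_{p'}$ passes within $d(1,Y_{p'})$ of $\gamma_e^k\gamma_{e'}^{-k}$. By (P2) and (P3), we conclude:
$$\text{the gate of }\delta e\text{ is at distance }O(1)\text{ from }\delta\gamma_e^{-k},\text{ uniformly in }\delta.\tag{3.1}$$
So if $e_1,e_2$ are adjacent edges and (3.1) applies to both, the gates of $\delta e_1$ and $\delta e_2$ are at distance $D_{\gamma_{e_1},\gamma_{e_2}}(k)+O(1)$. This sequence is local.

*Classes.* Let $g$ be hyperbolic, with translation length $m$. The axis of $g_n=\varphi^n(g)$ is the image under $t^n$ of the axis of $g$. Choose gates along it $\langle g_n\rangle$-equivariantly, and let $\sigma_n$ be the sum of the distances between consecutive gates over one period. Clearly $\|g_n\|\le\sigma_n$. Apply Lemma 3.3 to $j$ periods, divide by $j$, and let $j\to\infty$. This gives $\sigma_n\le\|g_n\|+C'm$. By (3.1), $(\sigma_n)$ lies in $\Sigma\mathcal L$.

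*Palangres.* Assume $\pi(\alpha)=\pi(\beta)=1$. If powers of $\alpha$ and $\beta$ fix a common vertex, we are done.

Suppose that both are hyperbolic with the same repelling end $\xi$. By (P2), the groups $G_p\cap G_{p'}$ with $p\neq p'$ have bounded order. So the translation homomorphism $\chi:E_\xi\to\mathbb Z$ has finite kernel on $G_\xi$, and $|w|\asymp|\chi(w)|$ for $w\in G_\xi$. Thus $D_{\alpha,\beta}$ is bounded or linear, and lies in $\Sigma\mathcal L^+$.

In the remaining cases we define a geodesic $L\subset T$, up to exchanging $\alpha$ and $\beta$.

- If both are elliptic, $L$ is the bridge between their subtrees of periodic points.
- If only $\alpha$ is elliptic, take a ray from a fixed vertex of $\alpha$ to the repelling end of $\beta$. If its origin is in $V_0$ and its first edge is $\alpha$-periodic, delete that edge. Call the result $L$.
- If both are hyperbolic, $L$ joins their repelling ends.

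If $\alpha$ is elliptic, let $o_\alpha$ be the corresponding endpoint of $L$, and pass to a power so that $\alpha$ fixes it. If $\alpha$ is hyperbolic, take $o_\alpha\in V_1\cap L$ so far towards its repelling end that $[o_\alpha,\alpha o_\alpha]$ lies in both $L$ and the axis. Define $o_\beta$ likewise, and enlarge $K$ to contain both points.

The segment $J_n=[o_\alpha,\alpha^n\beta^{-n}o_\beta]$ is the concatenation of
$$\alpha^k[o_\alpha,\alpha o_\alpha]\ \ (0\le k<n),\qquad \alpha^n[o_\alpha,o_\beta],\qquad \alpha^n\beta^{k-n}[\beta o_\beta,o_\beta]\ \ (n>k\ge0).$$
Apply Lemma 3.3 with $a=1$ and $b=\alpha^n\beta^{-n}$.

Estimate (3.1) locates every gate, except at an endpoint in $V_0$. Suppose $o_\alpha\in V_0$, with first edge $e=o_\alpha p$. Then $\alpha$ fixes $o_\alpha$, and no power of $\alpha$ fixes $e$. The gate of $\alpha^ne$ lies in $\alpha^n\gamma_e^{-n}\Pi_p(\gamma_e^n\alpha^{-n})$, so it is near $\alpha^n\gamma_e^{-n}$ by (P3). The same argument applies at $o_\beta$.

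We can now read off the sum in Lemma 3.3. The middle segment contributes finitely many local sequences. An elliptic $\alpha$ contributes the local sequence $D_{\alpha,\gamma_e}$. A hyperbolic $\alpha$ contributes finitely many sums $\sum_{k<n}(u(k)+O(1))$ with $u$ local, and $\asymp n$ edges. The same holds for $\beta$. Hence $D_{\alpha,\beta}\in\Sigma\mathcal L^+$. ∎

# Part I. One-ended groups

## 4. Growth in the refined JSJ tree

Assume that $G$ is non-elementary and one-ended relative to $\mathcal P$. This means that it has no nontrivial splitting over a finite group in which the members of $\mathcal P$ are elliptic. "Uniformly bounded" means bounded in terms of $(G,\mathcal P)$.

**Theorem 4.1.** *There is a uniformly bounded number of reals $\lambda_i>1$ with the following properties. Each is a root, of uniformly bounded order, of a pseudo-Anosov dilatation on a surface of uniformly bounded complexity. Let $\mathcal L_0$ consist of the peripheral sequences, the sequence $n$, and the sequences $\lambda_i^n$. Then palangre sequences lie in $\Sigma\mathcal L_0^+$, and class sequences of non-parabolic elements lie in $\Sigma\mathcal L_0$.*

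In particular, the $\lambda_i$ are algebraic units of uniformly bounded degree.

### 4.1 The tree

By Guirardel and Levitt [GL1, §§3.3 and 4.1], $E$ acts on the canonical bipartite JSJ tree of $(G,\mathcal P)$, which may be a point. The members of $\mathcal P$ are elliptic, and edge stabilizers are infinite. The groups $G_p$, for $p\in V_1$, are pairwise distinct maximal elementary subgroups. A vertex $v\in V_0$ is of one of two types.

- *Rigid.* The image of $E_v$ in $\mathrm{Out}(G_v)$ is finite.
- *Quadratically hanging (QH).* The group $G_v$ is a finite extension of the fundamental group of a compact hyperbolic 2-orbifold. Its infinite intersections with edge stabilizers and parabolic subgroups lie in boundary subgroups. Every boundary subgroup contains such an intersection.

For each orbit of QH vertices, fix once and for all a characteristic finite-index subgroup $\pi_1\Sigma$ of the orbifold group, with $\Sigma$ an orientable surface. The image of $E_v$ in the extended mapping class group of $\Sigma$ has a central cyclic subgroup of finite index, generated by the image $\phi$ of an element of $E_v^+$. So $E_v$ preserves the canonical reduction system of $\phi$ and, projectively, the laminations of its pseudo-Anosov pieces [FM].

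Refine the JSJ tree at $v$ by the tree dual to the lifts of the reduction system, and add the midpoints of the new edges to $V_1$. The stabilizer of such a lift is maximal elementary, since its infinite subgroups fix only $v$ in the JSJ tree. We obtain a bipartite $E$-tree $T$ in which the groups $G_p$ are still pairwise distinct and maximal elementary.

After passing to a power, each $v\in V_0$ is of one of the following types.

**R-vertex.** Here $E_v=G_v\times\langle\gamma_v\rangle$ with $\pi(\gamma_v)=1$. This covers rigid vertices. It also covers pieces on which $\phi$ has finite order, because an automorphism that is trivial on the surface subgroup is trivial on the orbifold group, and so has finite order on $G_v$. The element $\gamma_v$ centralizes every incident edge stabilizer, so it normalizes the corresponding $G_p$. It therefore fixes every edge at $v$.

**pA-vertex.** Let $G_v$ act on $\mathbb H^2$ with finite kernel and finite covolume, the boundary subgroups being the cusp stabilizers. The group $E_v$ acts on the $\mathbb R$-tree $T_v$ dual to one of the two invariant laminations. Each $\alpha$ multiplies distances by $\lambda_v^{\pi(\alpha)}$, with $\lambda_v>1$. So $\alpha\in E_v^+$ has a unique fixed point $y_\alpha$ in the completion of $T_v$, and this point attracts the orbits of $\alpha^{-1}$. Point stabilizers in $G_v$ are finite or boundary subgroups.

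A cusp lies in a complementary region of the lamination, an ideal polygon whose sides are indexed by $\mathbb Z$. This region is a point of $T_v$, and the directions at that point correspond to the sides. The half-plane beyond a side does not accumulate at the cusp.

The numbers $\lambda_v$, computed before passing to a power, are the $\lambda_i$ of the theorem. Their number is bounded by the topology of the surfaces $\Sigma$. A uniformly bounded power of $\varphi$ preserves the orbit of each QH vertex and each piece of $\Sigma$. This gives the bound on the order of the roots.

**Lemma 4.2.** *The tree $T$ is adapted.*

*Proof.* Add the non-parabolic groups $G_p$ to $\mathcal P$, one for each orbit. The sets $Y_p$ are then uniformly close to distinct peripheral cosets, which gives (P1) and (P2). Let $\xi_p$ be the parabolic point fixed by $G_p$. By Lemma 2.1, it suffices for (P3) to show that the relevant set does not accumulate at $\xi_p$.

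At an R-vertex, take $\gamma_e=\gamma_v$. If $\alpha=\gamma_{e'}$, the set is $\{1\}$. Otherwise $\alpha=g\gamma_v^k$, where no power of $g\in G_v$ fixes $p$, and the set lies in $\langle g\rangle$. Its accumulation points are fixed by $g$, so they differ from $\xi_p$.

At a pA-vertex, let $y_e\in T_v$ be the point fixed by $G_e$. The group $E_e$ acts on the directions at $y_e$ through the infinite dihedral group, and the image of $G_e$ has finite index. After passing to a power, we can thus choose $\gamma_e$ fixing all these directions.

In both cases of (P3) we have $y_\alpha\ne y_e$, since an element of $E_v$ fixing $y_e$ normalizes $G_p$ and so fixes $e$. Fix $x\in\mathbb H^2$, with image $\bar x\in T_v$. For large $n$, the point $\alpha^{-n}\bar x$ lies in the direction at $y_e$ containing $y_\alpha$. So does its image under any power of $\gamma_e$. Hence the elements $\gamma_e^{n\pi(\alpha)}\alpha^{-n}\in G_v$ send $x$ into a fixed half-plane, which does not accumulate at the cusp.

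Finally, $G_v$ is relatively quasiconvex, being a vertex group of a splitting over parabolic subgroups [GL1, §3]. Its induced peripheral structure consists of its boundary subgroups. So its limit set is equivariantly homeomorphic to its own Bowditch boundary $\partial\mathbb H^2$ [Hr], with $\xi_p$ corresponding to the cusp. The attracting point of a sequence in $G_v$ can be read on this limit set, so our set does not accumulate at $\xi_p$. ∎

### 4.2 Vertex groups

*Proof of Theorem 4.1.* We use the original family $\mathcal P$. By Theorem 3.2, it suffices to show that local sequences, and class sequences of non-parabolic elliptic elements, lie in $\Sigma\mathcal L_0$.

*Elementary subgroups.* Suppose that $\alpha,\beta$ normalize an infinite maximal elementary subgroup $Q$. If $Q$ is parabolic, $D_{\alpha,\beta}$ is peripheral. Otherwise $Q$ is virtually cyclic and undistorted, and $N_E(Q)$ is virtually $\mathbb Z^2$. Then $D_{\alpha,\beta}$ is bounded or linear, and class sequences in $Q$ are bounded. This handles the vertices in $V_1$.

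*R-vertices.* Class sequences are bounded. Write $\alpha=g\gamma_v$ and $\beta=h\gamma_v$, so that $D_{\alpha,\beta}(n)=d(g^{-n},h^{-n})$. After taking powers, each of $g,h$ is trivial or has infinite order.

The element $\gamma_v$ normalizes the maximal elementary subgroup containing any infinite-order element of $G_v$. So the elementary case applies, unless $g$ and $h$ have infinite order and lie in distinct maximal elementary subgroups. In that case, make both subgroups peripheral and apply (2.3):
$$D_{\alpha,\beta}\asymp|g^n|+|h^n|=D_{\alpha,\gamma_v}+D_{\beta,\gamma_v}.$$
The elementary case applies to both terms.

*pA-vertices.* Palangre sequences of a pseudo-Anosov class are $\preccurlyeq\lambda_v^n$ [CHHL, §4.3]. By §2.1, the same bound holds for the sequences of $G_v$, hence for lengths measured in $G$.

For lower bounds, blow up the orbit of $v$ in $T$ into copies of $T_v$, attaching each edge $e$ at $y_e$. This gives an isometric action of $G$ on an $\mathbb R$-tree containing $T_v$. So for fixed $x\in T_v$ and all $g\in G_v$, we have $d(x,gx)\preccurlyeq|g|$. Likewise the translation length of $g$ in $T_v$ is $\preccurlyeq\|g\|$.

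If $y_\alpha\neq y_\beta$, then
$$d(x,\alpha^n\beta^{-n}x)=\lambda_v^n\,d(\alpha^{-n}x,\beta^{-n}x)\asymp\lambda_v^n,$$
so $D_{\alpha,\beta}\asymp\lambda_v^n$. If $y_\alpha=y_\beta$, the stabilizer of this point in $G_v$ contains every $\alpha^n\beta^{-n}$ and is normalized by $\alpha$ and $\beta$. Either it is finite and $D_{\alpha,\beta}$ is bounded, or it is a boundary subgroup and the elementary case applies.

An element that is hyperbolic in $T_v$ has class sequence $\asymp\lambda_v^n$. Any other element of $G_v$ has finite order or lies in a boundary subgroup, so its conjugacy class is periodic. ∎

# Part II. Infinitely-ended groups

## 5. Train tracks over finite groups

In Sections 5 and 6, $G$ is any finitely generated group. Fix $c\ge1$. A *splitting* is a minimal simplicial $G$-tree without inversions, whose edge stabilizers have order at most $c$. Its vertex stabilizers are finitely generated. A vertex is *fat* if its stabilizer is infinite. It is *redundant* if it has valence two and its two edges lie in different orbits.

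**Lemma 5.1** (Linnell). *There is $N_0=N_0(G,c)$ such that a splitting without redundant vertices has at most $N_0$ orbits of edges.*

*Proof.* The bound for reduced splittings is in [Li]. Collapsing to a reduced splitting changes neither the elliptic subgroups nor the first Betti number of the quotient graph. So this Betti number and the number of conjugacy classes of maximal elliptic subgroups are bounded.

Each terminal vertex of the quotient carries its own such class. So does each chain of $2c+2$ vertices of valence two. Indeed, such a chain contains either a vertex group larger than both incident edge groups, or an edge group larger than both neighbouring edge groups. The bound follows. ∎

Any splitting of a vertex group can be used to refine a splitting of $G$, since finite groups are elliptic. If neither splitting has redundant vertices, the refinement has none, and the numbers of edge orbits add.

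A *representative* of $\varphi$ is a map $f:T\to T$ of a nontrivial splitting, with $f(gx)=\varphi(g)f(x)$. It is required to send vertices to vertices and edges to possibly trivial segments. The entry $M_{ij}$ of its *transition matrix* counts the edges of orbit $i$ in the image of an edge of orbit $j$.

The next result is the Bestvina–Handel theorem [BH], extended to graphs of groups by Lyman [Ly]. We include their argument, because we need control of edge stabilizers and of the size of $M$.

**Proposition 5.2.** *Let $T_0$ be a nontrivial splitting whose infinite vertex stabilizers are permuted by $\varphi$. There is a representative $f:T\to T$ such that these stabilizers are elliptic in $T$, the tree $T$ has no redundant vertex, and the following hold.*

1. *A subgroup $H$ is elliptic in $T$ if and only if $\varphi(H)$ is.*
2. *The matrix $M$ is irreducible, with spectral radius $\lambda\ge1$.*
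3. *If $\lambda=1$, then $f$ is an automorphism of $T$. If $\lambda>1$, then for a suitable metric every $f^n$ is injective on each edge and multiplies lengths along it by $\lambda^n$.*

*Proof.* Consider all representatives on trees in which the given stabilizers are elliptic. There is one on $T_0$. Two moves reduce the number of edge orbits without increasing the spectral radius.

- If $M$ is reducible, collapse a proper nonempty invariant set of edge orbits and tighten.
- If $M$ is irreducible and a redundant vertex separates edges $e_1,e_2$, choose $w>0$ with $Mw=\lambda w$, and assume $w_2\le w_1$. Erase the vertex, and compose $f$ with the map collapsing $e_1$ and stretching $e_2$ over $e_1\cup e_2$. Before tightening, the new matrix $M'$ is obtained by adding column 1 to column 2 and deleting row and column 1. It satisfies $M'w'\le\lambda w'$, where $w'$ is $w$ without its first coordinate.

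By Lemma 5.1, it is therefore enough to minimize over irreducible integer matrices of size at most $N_0$. Their spectral radii form a closed discrete set. Choose $f$ realizing the minimum, with $M$ irreducible and no redundant vertex.

*Assertion 1.* Let $T^{(n)}$ be $T$ with the action twisted by $\varphi^n$. A subgroup elliptic in $T^{(n)}$ is elliptic in $T^{(n+1)}$. If the converse fails for one $n$, it fails for all. We can then refine $T^{(n)}$ using the actions of its vertex groups on $T^{(n-1)}$, then on $T^{(n-2)}$, and so on. Each step is a proper refinement, which contradicts Lemma 5.1 for large $n$.

*Assertion 3 for $\lambda=1$.* The map $f$ sends edges to edges and permutes their orbits cyclically, so all edge stabilizers have the same order. If $f(ge)=f(e)$, then $\varphi(g)\in G_{f(e)}=\varphi(G_e)$, so $ge=e$. Thus $f$ is injective. It is surjective by minimality.

*Assertion 3 for $\lambda>1$.* Choose edge lengths for which $f$ has slope $\lambda$ on every edge. Suppose that some $f^m$ is not injective on some edge, with $m\ge2$ minimal. Then $f^m$ folds at an interior point $x$ of that edge, and $f(x)$ is a vertex.

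Iterated preimages of the vertex set $V$ are dense. So we can choose $j\ge m$ and a small interval $I$ centred at $x$, with endpoints in $f^{-j}(V)$, whose two halves are identified by $f^m$. We take $I$ inside the edge and disjoint from all translates of $f^k(I)$ for $1\le k<m$.

Subdivide at $f^{-j}(V)$. For $1\le k<m$, fold the $f^k$-images of the two halves of $I$ together, equivariantly. This gives a tree $T'$, to which $f$ descends with slope $\lambda$. The map $f^j$ induces a map $T'\to T$ sending edges to edges. So $T'$ has no global fixed point, and its edge stabilizers have order at most $c$.

The endpoints of $I$ now have the same image, so we may redefine the map to be constant on each translate of $I$. Before this change, every edge had an iterate crossing a translate of $I$, by irreducibility. After the change, a high iterate therefore stretches every edge by less than the corresponding power of $\lambda$. The spectral radius has decreased. Projecting to the minimal subtree and tightening do not increase it, a contradiction. ∎

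## 6. Growth under a train track map

Let $f:T\to T$ be as in Proposition 5.2. By assertion 1, $\varphi$ permutes the fat vertex groups, and $f$ restricts to a bijection of the set of fat vertices. Let $\mathcal L$ consist of the bounded sequences and the palangre sequences of the fat vertex groups.

**Theorem 6.1.** *If $\lambda>1$, there is $F=S_\lambda u$, with $u\in\Sigma\mathcal L$, such that every palangre sequence, and the class sequence of every element hyperbolic in $T$, lies in $\Sigma(\mathcal L^+\cup\{F\})$. If $\lambda=1$, the same holds without $F$.*

### 6.1 Angles

For each vertex $v$, choose equivariantly a connected graph on the set of directions at $v$, with finitely many $G_v$-orbits of edges. This graph is locally finite. Its metric is the *angle* $\angle$. A *turn* is a pair of distinct directions at a point, and turns at non-vertex points have angle $0$. For a segment $J$, let $\ell(J)$ be its length plus the sum of the angles of the turns it crosses.

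Blowing up each vertex into its graph gives a space on which $G$ acts properly and cocompactly. On non-vertex points, $\ell$ is the distance in this space. Consequently:

- $|g|\asymp\ell[o,go]$ for a fixed non-vertex point $o$;
- $\|g\|\asymp\ell[x,gx]$ if $g$ is hyperbolic and $x$ is a non-vertex point of its axis;
- word length and conjugacy length in a vertex group are equivalent to those in $G$.

If $\lambda=1$, then $E$ acts on $T$, and Theorem 6.1 follows from Theorem 3.2. Assume from now on that $\lambda>1$.

An element $gt^k$ with $k\ge0$ acts on points and directions of $T$ by $gf^k$. A turn is *illegal* if some power of $f$ identifies its two directions. A segment is *legal* if it crosses no illegal turn. We write $f_\#[x,x']=[fx,fx']$.

**Lemma 6.2.** *Illegal turns have bounded angle. For a legal turn $\tau$, the sequence $\angle(f^n\tau)$ is equivalent to a member of $\mathcal L$.*

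*Proof.* Consider a class of directions at a vertex that are eventually identified with a direction $\delta$. If $g$ stabilizes this class, then $\varphi^n(g)$ fixes $f^n\delta$ for large $n$. So the stabilizer of the class has order at most $c$, and the class is finite. There are finitely many orbits of classes, which proves the first assertion.

If no $f^n\tau$ is based at a fat vertex, the angles are bounded. Otherwise, replace $\tau$ by an iterate $(\delta,\delta')$ based at a fat vertex $v$, such that the orbits of $\delta$ and $\delta'$ are periodic. There are $\gamma,\gamma'\in E^+$, with the same image $k$ under $\pi$, fixing $\delta$ and $\delta'$ respectively. They normalize $G_v$, and
$$\angle(f^{kn}\tau)=\angle(\delta,\gamma^n\gamma'^{-n}\delta')\asymp|\gamma^n\gamma'^{-n}|.$$
Applying $f^i$, for $0\le i<k$, gives the same estimate on the other residue classes. ∎

Let $u$ be the sum of the sequences $\angle(f^n\tau)$, over the finitely many orbits of turns at vertices crossed by images of edges. Set $F=S_\lambda u$. Then, for every edge $e$,
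$$\ell(f^ne)\asymp F(n).\tag{6.1}$$
Indeed, each turn of $f^n(e)$ at a vertex is $f^{n-1-k}\tau$, where $\tau$ is crossed by the image of an edge of $f^k(e)$. The number of edges of $f^k(e)$ in a given orbit is $O(\lambda^k)$. By the Perron–Frobenius theorem, it is $\asymp\lambda^k$ along an arithmetic progression of values of $k$. Since the sequences $\angle(f^n\tau)$ are steady, (6.1) follows.

### 6.2 The limit tree

The pseudo-metric $\lim\lambda^{-n}d(f^nx,f^nx')$ defines an $\mathbb R$-tree $T_\infty$ and a surjection $x\mapsto\bar x$ from $T$, which is isometric on legal segments. Every arc of $T_\infty$ is covered by the images of finitely many edges. Since $f$ is onto, $E$ acts on $T_\infty$, with $\alpha$ multiplying distances by $\lambda^{\pi(\alpha)}$. Each $\alpha\in E^+$ has a unique fixed point $y_\alpha$ in the completion.

By Proposition 5.2(1), there is a $\varphi^{-1}$-equivariant self-map of $T$, so $f$ is a quasi-isometry. Hence $f[x,x']$ lies within a constant $B_0$ of $[fx,fx']$. Iterating, with $B=B_0/(\lambda-1)$, we get
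$$z\in[x,x']\ \Longrightarrow\ d(\bar z,[\bar x,\bar x'])\le B.\tag{6.2}$$

**Lemma 6.3.**

1. *Let $\sigma$ be legal, and let $p\in\sigma$ be at distance more than $B$ from both endpoints. If $\bar\sigma\subset[\bar x,\bar x']$, then $p\in[x,x']$.*
2. *Pointwise stabilizers in $G$ of arcs of $T_\infty$ have order at most $c$.*

*Proof.* (1) Otherwise $x$ and $x'$ lie in one component of $T\setminus\{p\}$, which misses an endpoint $a$ of $\sigma$. By (6.2), $\bar p$ is $B$-close to both $[\bar a,\bar x]$ and $[\bar a,\bar x']$. But one of these is at distance $d(\bar a,\bar p)>B$ from $\bar p$.

(2) An arc contains $\bar\sigma$ for some nondegenerate legal $\sigma$. Choose $n$ such that $\sigma_n=f^n\sigma$ has length more than $2B$. If $g$ fixes the arc, then $g_n=\varphi^n(g)$ fixes $\bar\sigma_n$. By (1), each $p\in\sigma_n$ at distance more than $B$ from the endpoints lies in $g_n\sigma_n$. The points $p$ and $g_np$ of this legal segment have the same image in $T_\infty$, so they coincide. Thus $g_n$ fixes an edge that does not depend on $g$. ∎

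### 6.3 Nielsen paths

The next two lemmas adapt standard facts about train tracks [BH, BFH]; see also [Lu] for graphs of groups. The difficulty is that $T$ need not be locally finite.

A *hinge* is a segment $[a,b]$ made of two legal *legs* of the same length $s>0$, meeting at its *tip*, with the following property. For each $s'<s$, some power of $f$ identifies the two points at distance $s'$ from the tip, but no power identifies $a$ and $b$. Then $\bar a=\bar b$, so $s\le B$ by (6.2). The image of a hinge under $f_\#$ is a hinge.

**Lemma 6.4.** *There is a finite set of $G$-orbits of hinges that contains $f_\#^n\rho$ for every hinge $\rho$ and all large $n$.*

*Proof.* Let $R$ bound the angles of illegal turns, and of images of turns based at non-fat points. Let $\rho_n=f^n_\#\rho$. Every interior point of a leg is eventually cancelled. Take $n$ so large that this has happened to all the interior vertices of $\rho$. Let $\tau$ be a turn of $\rho_n$ at a fat vertex interior to a leg.

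Tracing $\tau$ backwards, we reach a non-fat point. So $\tau$ is an iterate of a turn of angle at most $R$.

Now trace it forwards, to the last time at which its base point $v$ is interior to a leg. Call the turn at that time $\tau_1$. The other leg has an interior point $v'\ne v$ with $f(v')=f(v)$. The point $v'$ is not fat, because $f$ is injective on fat vertices. The turn $f\tau_1$ shares one direction with the image of the turn at $v'$. Their other directions coincide, or form the illegal turn at the new tip. So $\angle(f\tau_1)\le2R$.

Thus $\tau$ lies on a piece of $f$-orbit that begins and ends in the finite set of $G$-orbits of turns at vertices with angle at most $2R$. Each element of this set has at most one first-return path. So $\angle(\tau)$ is bounded independently of $\rho$.

Since $\rho_n$ has bounded length and bounded angles, the smallest edge path containing it belongs to one of finitely many orbits. This edge path determines $\rho_n$: the length of the legs is the supremum of the distances from the tip at which points are eventually identified. ∎

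A hinge whose $G$-orbit is periodic under $f_\#$ is an *indivisible Nielsen path* (INP). There are finitely many orbits of INPs, and every hinge eventually becomes one.

**Lemma 6.5.** *Let $J$ be a segment, or the axis of a hyperbolic element $g$. For large $n$, the tightened image $f_\#^nJ$ is a concatenation of legal segments and INPs, joined by legal turns, and $f_\#$ respects this decomposition. Moreover:*

1. *If $J=[x,x']$ and $\bar x=\bar x'$, then $f^n_\#J$ is eventually a point or a concatenation of INPs only.*
2. *The sequence $\ell(f^n_\#J)$, respectively $\|\varphi^n(g)\|$, lies in $\Sigma(\mathcal L\cup\{F\})$.*

*Proof.* The number of illegal turns (per period, for an axis) does not increase under $f_\#$. After applying an iterate, we may assume that it is constant. Each maximal legal segment of $f_\#^{n+1}J$ is then a nondegenerate subsegment of the image of the corresponding one in $f^n_\#J$.

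In each maximal legal segment of $J$, the points that are never cancelled form a nonempty closed interval, by compactness. Consider the gap between two consecutive such intervals. It contains one illegal turn, and at each step equal lengths are cancelled on the two sides of that turn. Since the turn stays illegal, the cancellation never finishes. So the gap is a hinge. The turns at its endpoints are never cancelled, so they are legal. Lemma 6.4 now gives the decomposition.

A nondegenerate legal piece would give $\bar x\ne\bar x'$, which proves (1). For (2), INPs contribute bounded amounts, and the junctions contribute members of $\mathcal L$ by Lemma 6.2. A nondegenerate legal piece contributes $F$ plus the sequences of its turns, by (6.1), because one of its iterates contains an edge. ∎

### 6.4 Fixed points of homotheties

**Lemma 6.6.** *Let $\alpha\in E^+$ and $y=y_\alpha$.*

1. *Every direction at $y$ is fixed by an element of $E_y^+$.*
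2. *If $\beta\in E_y$ and $\pi(\beta)=\pi(\alpha)$, then $D_{\alpha,\beta}\in\Sigma\mathcal L^+$.*

*Proof.* If $y\notin T_\infty$, there is only one direction at $y$. Each finite subset of $G_y$ then fixes an arc, so $G_y$ is finite by Lemma 6.3. Both assertions follow. Assume now that $y\in T_\infty$, and let $Z\subset T$ be its preimage.

(1) A direction at $y$ is the image $\bar\delta$ of a direction $\delta$ at some $x\in Z$. Apply Lemma 6.5(1) to $[x,\alpha x]$. For large $m$, the point $\alpha^mx$ is either fixed by $\alpha$ or an endpoint of an INP. So the directions $\alpha^m\delta$ lie in finitely many $G$-orbits, and $\alpha^{m'}\delta=g\alpha^m\delta$ for some $m'>m$ and $g\in G$. The element $\alpha^{-m}g^{-1}\alpha^{m'}$ fixes $\bar\delta$.

(2) Let $H=G_y$. Pass to a power so that $f_\#$ preserves every $G$-orbit of INPs. Let $d^*$ be the combinatorial metric of $T$ subdivided at the endpoints of INPs. By Lemma 6.5, $d^*(f^nx,f^nx')$ is eventually constant for $x,x'\in Z$. The limit is a $0$-hyperbolic pseudo-metric on $Z$ with integer Gromov products, so it spans a simplicial tree $\mathcal N$.

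Elements of $E_y$ with $\pi\ge0$ map $Z$ onto $Z$ and preserve this pseudo-metric. Hence $E_y$ acts on $\mathcal N$.

*The action of $H$ is cocompact.* Let $\mathcal N_0$ be the union of the segments of $\mathcal N$ joining the two endpoints of an INP with endpoints in $Z$. If two such INPs are in the same $G$-orbit, they are in the same $H$-orbit. So there are finitely many $H$-orbits of them, each preserved by $\alpha$, and $\alpha\mathcal N_0=\mathcal N_0$. By Lemma 6.5, a power of $\alpha$ sends any nondegenerate segment between points of $Z$ into $\mathcal N_0$. Thus $\mathcal N=\mathcal N_0$, unless $\mathcal N$ is a point.

*Stabilizers.* If $v$ is fat and $H\cap G_v$ is infinite, then $\bar v=y$ by Lemma 6.3. In that case $G_v\subset H$, and $G_v$ fixes a vertex of $\mathcal N$.

For large $n$, the subtree of $\mathcal N$ spanned by a given finite subset of $Z$ is isometric to the subtree of $(T,d^*)$ spanned by its image under $f^n$. So if a finite subset of $H$ fixes an edge or a vertex of $\mathcal N$, its image under $\varphi^n$ fixes an edge or a point of $T$, respectively. Hence edge stabilizers in $\mathcal N$ are finite, and finitely generated subgroups of a vertex stabilizer $H_w$ are elliptic in $T$.

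If $H_w$ is infinite, it has a finitely generated subgroup larger than all finite stabilizers in $T$. This subgroup fixes a unique vertex $v$, which is fat. It follows that $H_w\subset G_v$. By the first observation on stabilizers, $H_w=G_v$.

*The group $H$ is undistorted.* It is finitely generated, by the above, so it acts cocompactly on the convex hull $T'$ of $Ho$ in $T$. At each vertex $v$ of $T'$, either $G_v\subset H$, or $T'$ has finite valence. In the blown-up space of §6.1, geodesics between points of $Ho$ therefore stay close to $Ho$. So $H$ is undistorted in $G$.

Now apply Theorem 3.2 to $E_y$ acting on the barycentric subdivision of $\mathcal N$. Its local sequences are equivalent to members of $\mathcal L$, and the result follows. ∎

### 6.5 Palangres

*Proof of Theorem 6.1.* Class sequences are handled by Lemma 6.5, and palangres with $y_\alpha=y_\beta$ by Lemma 6.6. Suppose that $y_\alpha\ne y_\beta$, and let $I=[y_\alpha,y_\beta]$. Choose $\gamma,\gamma'\in E^+$ fixing the germs of $I$ at $y_\alpha$ and $y_\beta$ respectively. Pass to powers so that all four elements have $\pi=1$.

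The homothety $\gamma^{-1}$ maps a short initial segment of $I$ into itself. Choose a nondegenerate segment $\sigma$ in an edge of $T$ whose image lies in the interior of that initial segment, and in the first half of $I$. Take it so short that the segments $\gamma^{-j}\bar\sigma$, for $j\ge0$, are disjoint. Choose an interior point $p\in\sigma$ whose forward orbit avoids the vertices; this excludes only countably many points. Choose $\sigma'$ and $p'$ in the same way near $y_\beta$, using $\gamma'$.

The elements $t^n\alpha^{-n}$, $t^n\beta^{-n}$, $t^n\gamma^{-n}$ and $t^n\gamma'^{-n}$ belong to $G$. Set
$$a_n=(t^n\alpha^{-n})o,\qquad b_n=(t^n\beta^{-n})o,\qquad p_{n,k}=(t^n\gamma^{-n})\gamma^kp\quad(0\le k\le n),$$
and define $p'_{n,k}$ similarly. Then $D_{\alpha,\beta}(n)\asymp\ell[a_n,b_n]$.

The points $\bar a_n$ and $\bar b_n$ stay at constant distances from the endpoints of $t^nI$. The point $p_{n,k}$ lies in the legal segment $(t^n\gamma^{-n})\gamma^k\sigma$, at distance $\asymp\lambda^k$ from its endpoints. The image of this segment lies in $t^nI$, at distance $\asymp\lambda^k$ from $t^ny_\alpha$. For fixed $n$, these images and their primed analogues are disjoint and occur in order along $t^nI$.

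Hence there is $k_0$, independent of $n$, such that Lemma 6.3(1) places each interior point of the list
$$a_n,\ p_{n,k_0},\ \dots,\ p_{n,n},\ p'_{n,n},\ \dots,\ p'_{n,k_0},\ b_n$$
between its two neighbours. These points are therefore aligned in $T$. None is a vertex, so $\ell$ is additive along them:
$$\begin{aligned}\ell[a_n,b_n]={}&\ell[a_n,p_{n,k_0}]+\ell[p'_{n,k_0},b_n]+\ell(f_\#^n[p,p'])\\&+\sum_{k=k_0}^{n-1}\Big(\ell(f^k_\#[p,\gamma p])+\ell(f^k_\#[p',\gamma'p'])\Big).\end{aligned}$$

The first two terms are equivalent to $D_{\alpha,\gamma}$ and $D_{\beta,\gamma'}$, which lie in $\Sigma\mathcal L^+$ by Lemma 6.6. The other terms lie in $\Sigma(\mathcal L^+\cup\{F\})$, by Lemma 6.5 and because $SF\asymp F$. ∎

## 7. End of the proof

*Proof of Theorem 1.3.* The group $G$ is finitely presented relative to $\mathcal P$. It therefore has a relative Stallings–Dunwoody tree $T_0$ [GL2; GL1, §2.5]. Let $c$ bound the orders of its edge stabilizers, and let $\mathcal F$ be the set of its infinite vertex stabilizers. The set $\mathcal F$ is $\varphi$-invariant. Each member is hyperbolic and one-ended relative to the peripheral subgroups it contains. So Theorem 4.1 applies to it, unless it is itself peripheral.

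We build a hierarchy of subgroups, starting from $G$. Each group $H$ in it will be a fat vertex group of a splitting of $G$, with periodic conjugacy class. Every member of $\mathcal F$ will either lie in $H$ or meet $H$ in a finite group.

If $H$ is elliptic in $T_0$, then $H\in\mathcal F$ and we stop. Otherwise, apply Proposition 5.2 to the minimal subtree of $H$ in $T_0$, and to the automorphism of $H$ defined by $N_E(H)$. The children of $H$ are the fat vertex groups of the resulting tree, one in each conjugacy class. They have the required properties.

The splittings used refine one another to a single splitting of $G$ without redundant vertices. By Lemma 5.1, they have at most $N_0$ orbits of edges in total. This has three consequences.

- The hierarchy has at most $N_0$ non-terminal groups, and depth at most $N_0$.
- Every transition matrix has size at most $N_0$.
- Each $\pi(N_E(H))$ has index at most $(N_0+1)^{N_0}$ in $\mathbb Z$.

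So the number $\lambda$ given by Theorem 6.1 for $H$, rescaled as in §2.1, is an algebraic integer of uniformly bounded degree.

List first the sequences $\lambda_i^n\asymp S_{\lambda_i}1$ given by Theorem 4.1 for the terminal groups. Then list the sequences $F$ given by Theorem 6.1, children before parents. This is the list $F_1,\dots,F_r$.

For terminal groups, assertion 2 holds with $j\le2$, by Theorem 4.1 and because $n\asymp S1$. By Theorem 6.1 and (2.1), passing from the children to their parent raises the bound on $j$ by at most one. Elements that are elliptic in the splitting of the parent cause no difficulty. Such an element either lies in a conjugate of a child, where its class sequence can be computed by §6.1, or has a periodic conjugacy class.

Finally, $S_\lambda S^ju\asymp S_\lambda u$ for $\lambda>1$, by (2.1). This puts each $F_i$ in the form required by assertion 1. ∎

*Proof of Corollary 1.4.* The sequences of the components are sequences of $\varphi$, up to rescaling, by §2.2. The converse and the finiteness statement follow from Theorem 1.3 and (2.2), since a finite sum of sequences $n^d\lambda^n$ is equivalent to its largest term. ∎

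# Part III. Virtually nilpotent peripheral subgroups

## 8. Growth in virtually nilpotent groups

**Proposition 8.1.** *Let $P$ be finitely generated and virtually nilpotent, and let $\psi\in\mathrm{Aut}(P)$. Every class or palangre sequence of $\psi$ is equivalent to some $n^d\lambda^n$, with $d\in\mathbb Q$ and $\lambda\ge1$ an algebraic unit. The quantities in Theorem 1.1(1) are bounded in terms of $P$. For palangre sequences, $d\ge0$. If $P$ is virtually abelian, $d\in\mathbb N$.*

*Proof.* Here "bounded" quantities are bounded in terms of $P$. Let $\Gamma$ be a characteristic torsion-free nilpotent subgroup of finite index, of class $s$. Identify its real Malcev completion $U$ with its Lie algebra. Choose coordinates $x_i$ adapted to the lower central series, with weights $w_i\le s$. By Guivarc'h [Gu], the distance from $1$ to $x$ is equivalent to
$$\nu(x)=\max_i|x_i|^{1/w_i}.$$
Let $A$ be the automorphism of $U$ induced by $\psi$. Its eigenvalues are algebraic units of degree at most $\dim U$.

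*Palangres.* By §2.1, we may take $\alpha,\beta\in\Gamma\rtimes\langle\psi\rangle$, and pass to a power. Then $g_n=\alpha^n\beta^{-n}$ satisfies $g_{n+1}=aA(g_n)b$ for fixed $a,b\in\Gamma$.

The map $x\mapsto aA(x)b$ preserves the space $W$ of polynomials of weighted degree at most $s$. Translations act trivially on the associated graded space. So the eigenvalues $\eta$ of this map on $W$ are products of at most $s$ eigenvalues of $A$.

Each coordinate of $g_n$ is thus a linear recurrence sequence of order at most $m=\dim W$. By the Jordan normal form, the maximum of its absolute value over $m$ consecutive terms is zero, or comparable to $n^j|\eta|^n$ with $0\le j<m$. By steadiness,
$$\nu(g_n)\asymp\max_{0\le i<m}\nu(g_{n+i}).$$
So $\nu(g_n)$ is bounded or equivalent to some $(n^j|\eta|^n)^{1/w}$ with $w\le s$, as required.

*Classes.* Let $\Phi=P/\Gamma$. Pushing out along $\Gamma\to U$ makes $P$ a cocompact lattice in a Lie group $U\rtimes\Phi$, to which $\psi$ extends. By cocompactness, conjugacy length can be computed in this Lie group. All complements of $U$ are conjugate. So, after composing with conjugation by an element of $U$ and passing to a power, we may assume that $\psi$ is the identity on $\Phi$. The conjugation does not change the eigenvalues of $A$.

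For $g=xq$, with $x\in U$ and $q\in\Phi$, we then have
$$\|\psi^n(g)\|\asymp\Theta_q(A^nx),\qquad\text{where }\Theta_q(z)=\inf_{y\in U}\nu(y^{-1}z\,qyq^{-1}).$$
If $s=1$, then $\Theta_q$ is a norm on the quotient $U/(q-1)U$, on which $A$ acts. Linear algebra concludes, with $d\in\mathbb N$.

In general, take the real Jordan decomposition $A=A_eA_+$ in the real algebraic group of automorphisms of $U$ commuting with $\Phi$. The powers of $A_e$ lie in a compact group. The eigenvalues $\mu_i$ of $A_+$ are the moduli of those of $A$. Hence
$$\|\psi^n(g)\|\asymp\theta_n:=\Theta_q(A_+^nx).$$

The function $\Theta_q$ is semialgebraic and does not depend on $\psi$. So there is a finite set of polynomials $\sum_jR_j(z)\theta^j$ with the following property: for each $z$, one of them is a nonzero polynomial in $\theta$ vanishing at $\Theta_q(z)$ [BCR, Chapter 2].

Each $R_j(A_+^nx)$ is identically zero, or asymptotic to a nonzero multiple of $n^a\mu^n$. Here $a$ is a bounded integer and $\mu$ is a product of boundedly many $\mu_i$. If $\theta_n\neq0$, two terms of the equation it satisfies have comparable size. So $\theta_n$ is comparable to some $|R_i/R_j|^{1/(j-i)}$, evaluated at $A_+^nx$.

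It follows that, for each large $n$, the number $1+\theta_n$ is within a constant factor of one member of a finite list of sequences $n^d\lambda^n$. This list is independent of $g$ and satisfies the required bounds. The ratio of two distinct members tends to $0$ or $\infty$. Since $(\theta_n)$ is steady, the same member is used for all large $n$. ∎

*Proof of Theorem 1.1.* Remove the virtually cyclic groups, finite or infinite, from the peripheral structure. The conjugates of the remaining ones are exactly the maximal virtually nilpotent subgroups that are not virtually cyclic. So every automorphism permutes them, with bounded periods on conjugacy classes.

By Proposition 8.1, there are boundedly many peripheral sequences up to equivalence, each of the form $n^d\lambda^n$ with $d\ge0$. Theorem 1.3 and (2.2) give the main assertion, together with (1) and (2), for non-parabolic classes and for palangres, hence for elements. Parabolic classes are covered by Proposition 8.1 and the last assertion of Theorem 1.3. If $G$ is one-ended, Theorem 4.1 and Proposition 8.1 give (3). ∎

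**Example 8.2.** Let $P=\mathbb Z^2\times\mathbb Z^2\times(\mathbb Z^2\otimes\mathbb Z^2)$, with product
$$(u,w,z)(u',w',z')=(u+u',\,w+w',\,z+z'+u\otimes w').$$
Let $\psi=(A_1,A_2,A_1\otimes A_2)$. Here $A_1$ fixes $e_1$ and sends $e_2$ to $e_1+e_2$, and $A_2\in SL_2(\mathbb Z)$ has spectral radius $\mu>1$. For $g=(e_2,0,e_1\otimes e_1)$, the conjugates of $\psi^n(g)$ are the elements
$$\big(e_2+ne_1,\ 0,\ e_1\otimes(A_2^ne_1+nw)+e_2\otimes w\big),\qquad w\in\mathbb Z^2 .$$
The least norm of the last coordinate is $\asymp\mu^n/n$, and that coordinate has weight $2$. Therefore $\|\psi^n(g)\|\asymp n^{-1/2}\mu^{n/2}$.
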